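# The local limit of nonlocal Aw–Rascle–Zhang models: general kernels, contact discontinuities and vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the nonlocal-to-local limit for the generalized Aw–Rascle–Zhang system for every bounded nonincreasing look-ahead kernel. The density is merely bounded and may vanish, the Lagrangian marker has bounded variation, and the flux need not be concave. Earlier results were confined to the exponential kernel. To identify the limit, we prove uniqueness of bounded entropy solutions of the local system in the presence of both vacuum and contact discontinuities. We also determine, up to a constant, the threshold between global existence and blow-up for the nonlocal model. The method applies to the velocity-averaged model too. For the scalar traffic equation it gives strong convergence of the averaged density for all such kernels and all nonincreasing Lipschitz velocities.

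## 1. Introduction

### 1.1. The problem and earlier results

The generalized Aw–Rascle–Zhang (GARZ) system [12] for a density $\rho$ and a marker $u$ is

$$\partial_t\rho+\partial_x\big(\rho V(\rho,u)\big)=0,\qquad \partial_t(\rho u)+\partial_x\big(\rho uV(\rho,u)\big)=0. \tag{1}$$

A *kernel* is a bounded, nonincreasing, right-continuous function $\omega:[0,\infty)\to[0,\infty)$ with integral one. Put

$$\omega_\varepsilon(y)=\varepsilon^{-1}\omega(y/\varepsilon),\qquad A_\varepsilon f(x)=\int_0^\infty\omega_\varepsilon(y)f(x+y)\,dy .$$

The two nonlocal versions of (1) are

$$\partial_t\rho_\varepsilon+\partial_x(\rho_\varepsilon v_\varepsilon)=0,\qquad \partial_tu_\varepsilon+v_\varepsilon\partial_xu_\varepsilon=0,$$

with either an averaged density [15] or an averaged velocity [3]:

$$\text{(DA)}\quad v_\varepsilon=V(\xi_\varepsilon,u_\varepsilon),\ \ \xi_\varepsilon=A_\varepsilon\rho_\varepsilon;\qquad\qquad \text{(VA)}\quad v_\varepsilon=A_\varepsilon V(\rho_\varepsilon,u_\varepsilon).$$

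The question is whether they select the entropy solution of (1) as $\varepsilon\to0$. The best results we know are the following.

* **Model (DA).** Marconi and Spinolo [15] prove convergence for $\omega=e^{-y}$. They assume $\rho_0\in BV$, $u_0'=z_0\rho_0$ and $z_0'=\psi_0\rho_0$ with $z_0,\psi_0$ bounded. They also need $\partial_\rho V\le-\alpha$ and $-\beta\le\partial_\rho^2V\le0$ with $54\beta^2<\alpha^2$. They leave open whether the nonlocal density can blow up.
* **Model (VA).** Amadori, Chiarello, Cipollone, Gong and Keimer [1] prove well-posedness for $BV$ data. Under further assumptions they prove convergence for the exponential kernel.
* **Uniqueness for (1).** It is known for $BV$ densities with regular Lipschitz markers (Marconi and Spinolo [16]), and for $BV$ solutions away from vacuum (Colombo, Guerra and Marcellini [7]).
* **The scalar case of (DA).** Strong convergence is known for the exponential kernel [2, 4] and for convex kernels [6]. Coclite, De Nitti and Huang [5] treat certain nonconvex kernels by compensated compactness: a class of strictly monotone ones, and the box kernel with affine velocity. Keimer and Pflug [14] obtain weak-$*$ convergence through the Hamilton–Jacobi equation for the primitive.

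### 1.2. Setting

Let $I$ be a compact interval, and write $V_1,V_2$ for the partial derivatives of $V$. We assume

$$V\in C^1([0,1]\times I),\qquad 0\le V\le\bar V,\qquad V_1\le-\alpha<0,\qquad 0\le V_2\le L,$$

with $L>0$, and we set $F(\rho,u)=\rho V(\rho,u)$. The data are a measurable $\rho_0:\mathbb R\to[0,1]$, not a.e. zero, and a function $u_0:\mathbb R\to I$ of finite total variation. We assume

$$\max_I V(1,\cdot)\le v_*:=\min_I V(\|\rho_0\|_\infty,\cdot). \tag{2}$$

This is automatic under the usual normalization $V(1,\cdot)=0$. It also covers $V=u-\rho$, after a rescaling of $\rho$ and a Galilean transformation. For strong convergence in the system we use the condition

**(N)** for no $u\in I$ is $F(\cdot,u)$ affine on a nondegenerate interval.

**The mass coordinate.** Let $M_0(x)=\int_0^x\rho_0$, and let $(m_-,m_+)$ be the interior of its range. Composing $u_0$ with a generalized inverse of $M_0$ gives a left-continuous function $U$ of finite variation with $u_0=U(M_0)$ a.e. on $\{\rho_0>0\}$. Extend $U$ to $\mathbb R$ by its limits at $m_\pm$.

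A weak solution of (1) with values in $[0,1]\times I$ has a Lipschitz potential $M$ with

$$M_x=\rho,\qquad M_t=-F(\rho,u),\qquad M_0(x-\bar Vt)\le M(t,x)\le M_0(x).$$

Test the second equation with $\chi(t)h(M)$, where $h\in C_c^1(m_-,m_+)$. This gives $\int\rho u\,h(M)\,dx=\int Uh\,dm$ for a.e. $t$, so $u=U(M)$ a.e. on $\{\rho>0\}$ (compare [18]). System (1) does not see $u$ in vacuum, so we always normalize

$$u=U(M)\quad\text{everywhere}.$$

Conversely, this identity and the first equation imply the second, whose potential is $\int_0^MU$.

For $\kappa\in[0,1]$ let $c_\kappa(\rho,u)=\dfrac{F(\rho,u)-F(\kappa,u)}{\rho-\kappa}$, extended by continuity to $\rho=\kappa$.

**Definition.** A weak solution is an *entropy solution* if there is a constant $K$ such that, for all $\kappa\in[0,1]$,

$$\partial_tb_\kappa+\partial_x\big(c_\kappa(\rho,u)\,b_\kappa\big)\le K\kappa\,|\partial_xu|\quad\text{in }\mathcal D'((0,\infty)\times\mathbb R), \tag{3}$$

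with $b_\kappa=(\rho-\kappa)^+$. It is a *relaxed entropy solution* if (3) holds for some functions $b_\kappa$ with $(\rho-\kappa)^+\le b_\kappa\le\rho$.

With $b_\kappa=(\rho-\kappa)^+$, (3) is Kružkov's inequality with its source term estimated in absolute value. So the solutions of [16] satisfy it. So do $BV$ solutions away from vacuum whose shocks satisfy Oleinik's condition, as in [7]. This follows from the $BV$ chain rule, since a contact discontinuity of speed $s$ contributes only the jump of $-\kappa(V(\kappa,u)-s)^+$.

**Nonlocal solutions.** We take the initial data $\rho_0$ and $U_\varepsilon(M_0)$, where

$$U_\varepsilon(m)=\int_0^1U(m-\ell_\varepsilon s)\,ds,\qquad 0\le\ell_\varepsilon\to0 .$$

The choice $\ell_\varepsilon=0$ is allowed, but for (DA) we require $U_\varepsilon$ to be Lipschitz. Set $z_\varepsilon=\xi_\varepsilon$ for (DA) and $z_\varepsilon=\rho_\varepsilon$ for (VA).

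A *global solution* has $0\le z_\varepsilon\le1$ and a velocity $v_\varepsilon$ that is uniformly Lipschitz in $x$ on each set $[0,T]\times[a,\infty)$. It is given by $\rho_\varepsilon=\partial_xM_\varepsilon$ and $u_\varepsilon=U_\varepsilon(M_\varepsilon)$, where $M_\varepsilon$ is $M_0$ transported by the flow of $v_\varepsilon$. In (DA), $\rho_\varepsilon$ itself may exceed one.

### 1.3. Results

**Theorem 1 (uniqueness).** *System (1) has at most one relaxed entropy solution with the given data.*

**Theorem 2 (local limit).** *The relaxed entropy solution $(\rho,u)$ exists. Let $(\rho_\varepsilon,u_\varepsilon)$ be global solutions of (DA) with any kernel, or of (VA) with any kernel whose derivative on $(0,\infty)$ is not purely singular. Then, as $\varepsilon\to0$:*

*(a) $M_\varepsilon\to M$ locally uniformly. Hence $\rho_\varepsilon\rightharpoonup\rho$ and $\rho_\varepsilon u_\varepsilon\rightharpoonup\rho u$ as measures at every time, and $u_\varepsilon\to u$ a.e. on $\{\rho>0\}$.*

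*(b) Under (N), $(\rho,u)$ is an entropy solution and $z_\varepsilon\to\rho$ in $L^1_{\rm loc}([0,\infty)\times\mathbb R)$.*

*(c) For (DA), if $U_\varepsilon=U$ is Lipschitz and $\int y\,\omega(y)\,dy<\infty$, then*

$$\|M_\varepsilon(t)-M(t)\|_\infty+\|u_\varepsilon(t)-u(t)\|_\infty\le Ce^{Ct}\sqrt\varepsilon .$$

By Theorem 1, even without (N) the limit is the entropy solution whenever one exists.

**Theorem 3 (global existence and blow-up).** *Let $c_*=\alpha\,\omega(0)/(2L)$.*

*(a) Suppose that $\rho_0(x)\to0$ as $x\to+\infty$, or that $u_0$ is constant for large $x$ and $\varepsilon$ is small. If $U_\varepsilon$ is Lipschitz and $U_\varepsilon'\ge-c_*/\varepsilon$, then (DA) has a unique global solution.*

*(b) Suppose that (2) is strict and $V_2>0$ on $[0,1)\times I$. There is $c^*$, depending only on $V$, $\omega$ and $\|\rho_0\|_\infty$, such that (DA) has a global solution only if $U_\varepsilon'\ge-c^*/\varepsilon$ a.e. on $(m_-,m_+)$. If this fails and $\rho_0$ has compact support, then $\|\rho_\varepsilon(t)\|_\infty$ blows up in finite time.*

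*(c) If $\omega$ is absolutely continuous on $[0,\infty)$, then (VA) has a global solution, for any $\ell_\varepsilon\ge0$.*

If $U$ is Lipschitz, the slope condition in (a) holds with $\ell_\varepsilon=0$ for small $\varepsilon$. For general $U$ it holds with $\ell_\varepsilon=\varepsilon|I|/c_*$. By (b), smoothing downward jumps on the scale $\varepsilon$ cannot be avoided in (DA).

**Theorem 4 (scalar equation).** *Let $\omega$ be any kernel, $V:[0,1]\to\mathbb R$ any nonincreasing Lipschitz function, and $\rho_0:\mathbb R\to[0,1]$ measurable. Let $\rho_\varepsilon$ solve $\partial_t\rho_\varepsilon+\partial_x(\rho_\varepsilon V(A_\varepsilon\rho_\varepsilon))=0$ with datum $\rho_0$. Then $A_\varepsilon\rho_\varepsilon$ converges in $L^1_{\rm loc}([0,\infty)\times\mathbb R)$ to the Kružkov solution of $\partial_t\rho+\partial_x(\rho V(\rho))=0$.*

We do not prove strong convergence for the system without (N), and we do not treat (VA) with the box kernel.

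**Method.** We use no total variation bound on the density or its average. There are three main steps.

1. Inequality (3) yields a comparison principle for $M$ that survives jumps of $U$ (§2).
2. A rigidity lemma turns a degenerate entropy dissipation into control of oscillations at scale $\varepsilon$, for every kernel (§3).
3. A driver facing an empty road is shown to travel at free speed. This excludes inadmissible waves at vacuum (§5).

The entropy identity of §4 extends the scalar computation in [6]. The use of compensated compactness follows [5], and the use of the primitive has a scalar precedent in [14].

**Notation.** Let $\nu_\varepsilon=-D\omega_\varepsilon$ on $(0,\infty)$, $\nu=\nu_1$, and $\delta_yf(x)=f(x+y)-f(x)$. The positive measure $\nu_\varepsilon$ has mass $a_\varepsilon=\omega(0)/\varepsilon$ and first moment one. For fixed $r>0$ we have $\int_{y>r}(1+y)\,d\nu_\varepsilon\to0$. Moreover,

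$$\partial_xA_\varepsilon f=\int\delta_yf\,d\nu_\varepsilon(y),\qquad \xi_\varepsilon=\int\delta_yM_\varepsilon\,d\nu_\varepsilon(y). \tag{4}$$

Since $\omega$ is bounded below near $0$, the bound $z_\varepsilon\le1$ gives

$$0\le\delta_yM_\varepsilon\le C(y+\varepsilon)\qquad(y\ge0). \tag{5}$$

For (DA), averaging the continuity equation and using (4) gives

$$(\partial_t+v_\varepsilon\partial_x)\xi_\varepsilon=-\int\rho_\varepsilon(x+y)\,\delta_yv_\varepsilon\,d\nu_\varepsilon(y). \tag{6}$$

## 2. Uniqueness for the local system

We first derive approximate viscosity inequalities from (3). Averaging over small level sets of $M-\phi$ is an idea of De Lellis, Otto and Westdickenberg [10].

**Lemma 5.** *Let $(\rho,u)$ be a relaxed entropy solution. Let $-\infty\le m_1<m_2\le\infty$ satisfy $|DU|((m_1,m_2))\le\gamma$. Let $w\in U((m_1,m_2))$ and $N=\max(M,m_1)$. Suppose that $M\le m_2$ near a point $P$ with $t>0$, that $\phi\in C^1$, and that $N-\phi$ has a local maximum ($s=1$) or minimum ($s=-1$) at $P$. Then $\kappa:=\phi_x(P)\in[0,1]$ and*

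$$s\big(\phi_t(P)+F(\kappa,w)\big)\le(K+L)\gamma\kappa .$$

*Proof.* We have $\kappa\in[0,1]$ because $0\le N_x\le1$. Work in a small rectangle around $P$ on which $M\le m_2$.

Since $V$ decreases in $\rho$, we have $c_\kappa(\rho,u)\le V(\rho,u)$. Hence $(\partial_t+c_\kappa\partial_x)h(M)\le0$ for smooth nondecreasing $h$. Test (3) with $h(M)\varphi$, where $\varphi\ge0$ is Lipschitz and supported in the rectangle, and let $0\le h\uparrow1_{(m_1,\infty)}$. By left continuity of $U$, the variation of $u(t,\cdot)$ on the part of the rectangle where $M>m_1$ is at most $\gamma$. We obtain

$$\iint\tilde b\,(\varphi_t+\tilde c\,\varphi_x)\ge-K\kappa\gamma\int\max_x\varphi\,dt. \tag{7}$$

Here $(\tilde b,\tilde\rho,\tilde u)$ equals $(b_\kappa,\rho,u)$ on $\{M>m_1\}$ and $(0,0,w)$ elsewhere, and $\tilde c=c_\kappa(\tilde\rho,\tilde u)$. Note that $N_x=\tilde\rho$, $N_t=-F(\tilde\rho,\tilde u)$ and $|\tilde u-w|\le\gamma$.

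Suppose the conclusion fails, so that

$$\Theta:=s\big(\phi_t(P)+F(\kappa,w)\big)-L\gamma\kappa>K\gamma\kappa .$$

We may assume that the extremum is strict and that $N(P)=\phi(P)$. Take $\varphi=(\delta+s(N-\phi))^+$ near $P$. The set $\Omega=\{\varphi>0\}$ shrinks to $P$ as $\delta\to0$. Uniformly a.e. on $\Omega$,

$$s\varphi_x=\tilde\rho-\kappa+o(1),\qquad \varphi_t+\tilde c\,\varphi_x\le-\Theta+o(1). \tag{8}$$

The second relation uses $\tilde c\,(\tilde\rho-\kappa)=F(\tilde\rho,\tilde u)-F(\kappa,\tilde u)$.

Let $B=\iint_\Omega\tilde b$. Since $\iint\varphi_x=0$ and $\tilde b\ge(\tilde\rho-\kappa)^+$,

$$\int\max_x\varphi\,dt\le\frac12\iint|\varphi_x|=\iint(s\varphi_x)^+\le B+o(|\Omega|). \tag{9}$$

Integrate the second relation in (8) over $\Omega$. As $\iint\varphi_t=0$ and $\Theta>0$, estimate (9) gives $|\Omega|=O(B)$, and in particular $B>0$. Now (7)–(9) give $(\Theta-o(1))B\le K\gamma\kappa(1+o(1))B$, a contradiction. ∎

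**Proof of Theorem 1.** Let $M^1,M^2$ be the potentials of two solutions, with a common constant $K$. Fix $\gamma>0$. Choose $-\infty=m_0<\dots<m_J=\infty$ with $|DU|((m_{j-1},m_j))\le\gamma$ for each $j$. Put

$$\tilde M(t,x)=M^2\big(t,x-2(K+L)\gamma t\big).$$

We prove by downward induction on $j$ that

$$\tilde M\le\max(M^1,m_j). \tag{10}$$

This is trivial for $j=J$. Suppose it holds for $j$ and fails for $j-1$. Let $\tilde N$ and $N^1$ be the truncations of $\tilde M$ and $M^1$ to $[m_{j-1},m_j]$. Then $\tilde N-N^1$ is positive somewhere, and it is at most $\bar Vt$. For small $\theta>0$ and then small $\eta>0$, the function

$$\tilde N-N^1-\psi,\qquad \psi=\theta(t+t^2)+\eta\sqrt{1+x^2},$$

has a positive maximum at a point $P$ with $t>0$.

At $P$ we have $N^1<\tilde N$, so $M^1<m_j$ near $P$. By (10), also $\tilde M\le m_j$ near $P$. Lemma 5 therefore applies to both solutions. Fix $w\in U((m_{j-1},m_j))$ and let $H(\kappa)=F(\kappa,w)+(K+L)\gamma\kappa$. Near $P$, the function $\tilde N$ is a viscosity subsolution and $N^1$ a viscosity supersolution of $N_t+H(N_x)=0$.

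Maximize

$$\tilde N(p)-N^1(p')-\psi(p)-|p-P|^2-|p-p'|^2/\delta$$

over $p,p'$ in a small closed ball around $P$. The maximizers tend to $P$ as $\delta\to0$. Subtracting the two viscosity inequalities and letting $\delta\to0$ gives $\theta\le\eta\operatorname{Lip}H$. This is false for small $\eta$.

So (10) holds for $j=0$. Letting $\gamma\to0$ gives $M^2\le M^1$, and symmetry finishes the proof. ∎

## 3. A rigidity lemma

The entropy dissipation of (DA) compares values of $\xi$ only at distances in the support of $\nu$, and only where $\rho>0$. We show that this is enough. No upper bound on $\rho$ is needed.

Fix a nondecreasing Lipschitz function $\Phi:[0,1]\to\mathbb R$.

**Lemma 6.** *For all $R,\gamma>0$ there is $n$ with the following property. Let $0\le\rho\in L^1_{\rm loc}(\mathbb R)$ satisfy $\xi:=A_1\rho\le1$, and put $g=\Phi(\xi)$. If*

$$\int_{-n}^n\int\rho(x+y)\,|\delta_yg(x)|^2\,d\nu(y)\,dx\le\frac1n,$$

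*then $g(a)-g(b)\le\gamma$ whenever $0\le a<b\le R$.*

*Proof.* By (4) and (5), $g$ is locally absolutely continuous and

$$(g')^-\le C\rho,\qquad \int_x^{x+1}|g'|\le C\quad\text{for all }x, \tag{11}$$

where $C$ depends only on $\omega$ and $\Phi$.

Suppose there are counterexamples $\rho_n,g_n,a_n,b_n$ for all $n$. Along a subsequence, a fixed open interval $\Lambda$ lies in every interval $(g_n(b_n),g_n(a_n))$. For $\lambda\in\Lambda$ let $x_n(\lambda)\in[0,R]$ be the first point after $a_n$ at which $g_n=\lambda$. It is a decreasing function of $\lambda$.

Call a convergent sequence $(s_n)$ *good* if

$$\int_\Lambda\big|g_n(x_n(\lambda)-s_n)-\lambda\big|\,d\lambda\to0 .$$

The zero sequence is good. By hypothesis, for each $y>0$ in $\operatorname{supp}\nu$ there are $y_n\to y$ such that

$$\int_{-n}^n\rho_n(x+y_n)\,|\delta_{y_n}g_n(x)|^2\,dx\to0. \tag{12}$$

If $y$ is an atom of $\nu$, we can take $y_n=y$.

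*Step 1: if $(s_n)$ is good, so is $(s_n+y_n)$.* Put $f_n=g_n(\cdot-s_n)$ and $h_n=g_n(\cdot-s_n-y_n)$. By (11) and (12),

$$\int_0^R(f_n')^-\,|f_n-h_n|^2\,dx\to0. \tag{13}$$

It suffices to argue along subsequences, so assume $f_n(x_n(\lambda))\to\lambda$ for a.e. $\lambda$. Given $\delta>0$, choose such levels $\lambda_0<\dots<\lambda_k$ that divide $\Lambda$ into pieces of length at most $\delta$.

On $J_i=[x_n(\lambda_i),x_n(\lambda_{i-1})]$ the function $f_n$ passes from $\lambda_i+o(1)$ to $\lambda_{i-1}+o(1)$. So the set $\{x\in J_i:\lambda_{i-1}\le f_n(x)\le\lambda_i\}$ has measure at least $\lambda_i-\lambda_{i-1}-o(1)$ with respect to $(f_n')^-dx$. By (13) it contains a point where $|f_n-h_n|=o(1)$. Hence, for $\lambda\in[\lambda_{i-1},\lambda_i]$,

$$|h_n(x_n(\lambda))-\lambda|\le\delta+o(1)+\int_{J_i}|h_n'| .$$

Integrate in $\lambda$ and sum over $i$. By (11), $\int_\Lambda|h_n(x_n(\lambda))-\lambda|\,d\lambda\le C_R\delta+o(1)$. This proves Step 1.

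Let $\Sigma$ be the additive semigroup generated by $\operatorname{supp}\nu\cap(0,\infty)$. By Step 1, every element of $\Sigma$ is the limit of a good sequence. Fix one such sequence for each element of a countable dense subset $\Sigma_0\subset\Sigma$. Passing to a diagonal subsequence, we find levels $\lambda<\lambda'$ with the following properties. The points $p_n=x_n(\lambda)$ and $p_n'=x_n(\lambda')$ converge to limits $p$ and $p'$, and for all the chosen sequences

$$g_n(p_n-s_n)\to\lambda,\qquad g_n(p_n'-s_n)\to\lambda'. \tag{14}$$

We now use the elementary dichotomy for $\Sigma$ in [13, §V.4a].

*Step 2: $\nu$ is not supported on any lattice $d\mathbb N$.* Then for each $\delta>0$, every interval of length $\delta$ far enough to the right meets $\Sigma$. So for every $k$, some open unit interval contains $2k$ distinct points that belong alternately to $p-\Sigma_0$ and $p'-\Sigma_0$. By (14), the variation of $g_n$ on it is at least $k(\lambda'-\lambda)-o(1)$. For large $k$ this contradicts (11).

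*Step 3: $\nu$ is supported on $d\mathbb N$, with $d$ maximal.* Then $\Sigma_0=\Sigma$ contains $jd$ for all $j\ge j_0$, and the good sequences can be taken constant. By (14) and the monotonicity of $\Phi$, there is $c>0$ such that

$$\liminf_n\big[\xi_n(p_n'-jd)-\xi_n(p_n-jd)\big]\ge c\qquad(j\ge j_0).$$

Put $\Delta_n(x)=\int_{p_n+x}^{p_n'+x}\rho_n$, so that $|\Delta_n|\le C_R$ by (5). By (4), the bracket equals $\int\delta_y\Delta_n(-jd)\,d\nu(y)$. Sum over $k$ consecutive values of $j$. For each $y\in d\mathbb N$ the sum telescopes, leaving at most $2y/d$ terms. Therefore

$$kc\le\frac{2C_R}{d}\int y\,d\nu=\frac{2C_R}{d}$$

for every $k$, a contradiction. ∎

**Corollary 7.** *Let $\rho_\varepsilon(t,x)\ge0$, $\xi_\varepsilon=A_\varepsilon\rho_\varepsilon\le1$ and $g_\varepsilon=\Phi(\xi_\varepsilon)$. Suppose that $\int\rho_\varepsilon(x+y)|\delta_yg_\varepsilon|^2d\nu_\varepsilon$ is bounded in $L^1_{\rm loc}((0,\infty)\times\mathbb R)$. Let $u_\varepsilon(t,\cdot)$ take values in $I$ and have uniformly bounded variation. Then for every Lipschitz function $H$, with $H_\varepsilon=H(g_\varepsilon,u_\varepsilon)$,*

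$$A_\varepsilon(\rho_\varepsilon H_\varepsilon)-\xi_\varepsilon H_\varepsilon\to0\quad\text{in }L^1_{\rm loc}.$$

*Proof.* Apply Lemma 6 to $\rho_\varepsilon(t,x+\varepsilon\,\cdot)$. For fixed $n$, the integral in its hypothesis is $O(\varepsilon)$ in $L^1_{\rm loc}(dt\,dx)$. Hence the bounded functions

$$G_\varepsilon(t,x)=\sup_{x\le a\le b\le x+R\varepsilon}\big(g_\varepsilon(t,a)-g_\varepsilon(t,b)\big)$$

tend to zero locally in measure, and so in $L^1_{\rm loc}$. Next,

$$0\le\operatorname{osc}_{[x,x+R\varepsilon]}g_\varepsilon\le\delta_{R\varepsilon}g_\varepsilon(x)+2G_\varepsilon ,$$

and the integral of $\delta_{R\varepsilon}g_\varepsilon$ over any interval is $O(R\varepsilon)$. So this oscillation tends to zero in $L^1_{\rm loc}$. The same holds for $u_\varepsilon$ by its variation bound, and hence for $H_\varepsilon$.

The expression in the statement equals $\int\omega_\varepsilon(y)\rho_\varepsilon(x+y)\,\delta_yH_\varepsilon\,dy$. The part $y\le R\varepsilon$ is at most $\operatorname{osc}_{[x,x+R\varepsilon]}H_\varepsilon$ in modulus, because $\xi_\varepsilon\le1$. By (5), the rest has local $L^1$ norm at most $C\int_R^\infty\omega$. Let $\varepsilon\to0$ and then $R\to\infty$. ∎

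## 4. Entropy balance and compactness

Take solutions as in Theorem 2 and any sequence $\varepsilon\to0$. We pass to subsequences freely. By (5) and the bound on the speed,

$$|M_\varepsilon(t,x)-M_\varepsilon(t',x')|\le C(|t-t'|+|x-x'|+\varepsilon).$$

The markers $u_\varepsilon$ have variation at most $|DU|(\mathbb R)$ in $x$ and are transported with bounded speed. So we may assume that:

* $M_\varepsilon\to M$ locally uniformly, with $M$ Lipschitz and $M(0,\cdot)=M_0$;
* $u_\varepsilon\to\hat u$ in $L^1_{\rm loc}$, and $|\partial_xu_\varepsilon|\rightharpoonup\sigma\ge|\partial_x\hat u|$ as measures on $(0,\infty)\times\mathbb R$;
* $z_\varepsilon$ generates a Young measure $\pi_{t,x}$ on $[0,1]$, whose mean is $\rho:=M_x$.

Put $u=U(M)$. Then $u_\varepsilon\to u$ wherever $M$ is a continuity point of $U$. Since $\rho=0$ a.e. on each level set of $M$, this holds a.e. on $\{\rho>0\}$. In particular $\hat u=u$ a.e. there.

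### 4.1. The entropy identities

We drop the index $\varepsilon$ on the unknowns in this subsection. For $\kappa\in[0,1]$ define

$$\beta_\kappa(z)=(\kappa-z)^+,\qquad q_\kappa(z,u)=1_{z<\kappa}\big(F(\kappa,u)-F(z,u)\big),$$

$$W=V(z,u),\qquad V^\kappa=V(\kappa,u),\qquad e=W-V^\kappa .$$

Since $e^+=e\,1_{z<\kappa}$, the product rule for differences gives

$$1_{z<\kappa}\,\delta_yW=\delta_ye^+-d_\kappa+1_{z<\kappa}\,\delta_yV^\kappa,\qquad d_\kappa:=e(x+y)\,\delta_y1_{z<\kappa}\ge0. \tag{15}$$

If $\kappa$ lies strictly between $z(x)$ and $z(x+y)$, then $d_\kappa\ge\alpha|z(x+y)-\kappa|$. Hence

$$\int_0^1d_\kappa\,d\kappa\ge\frac\alpha2|\delta_yz|^2,\qquad \int_0^1\kappa\,d_\kappa\,d\kappa\ge\frac\alpha6|\delta_yz|^3. \tag{16}$$

*Model (DA).* Multiply (6) by $-1_{\xi<\kappa}$ and use (15). By (4),

$$\int\rho(x+y)\,\delta_ye^+\,d\nu_\varepsilon=\partial_xA_\varepsilon(\rho e^+)-e^+\xi_x=\partial_xA_\varepsilon(\rho e^+)+e\,\partial_x\beta_\kappa .$$

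We obtain

$$\partial_t\beta_\kappa+\partial_x\big[V^\kappa\beta_\kappa-A_\varepsilon(\rho e^+)\big]=-\mathcal D_\kappa+\mathcal E_\kappa, \tag{17}$$

$$\mathcal D_\kappa=\int\rho(x+y)\,d_\kappa\,d\nu_\varepsilon,\qquad \mathcal E_\kappa=\beta_\kappa\,\partial_xV^\kappa+1_{\xi<\kappa}\int\rho(x+y)\,\delta_yV^\kappa\,d\nu_\varepsilon .$$

*Model (VA).* Along the Lipschitz flow, $\partial_t\beta_\kappa+\partial_x(v\beta_\kappa)=\kappa1_{\rho<\kappa}v_x$. Also $v_x=\int\delta_yW\,d\nu_\varepsilon$. So (15) gives

$$\partial_t\beta_\kappa+\partial_x\big[v\beta_\kappa-\kappa A_\varepsilon e^+\big]=-\mathcal D_\kappa+\mathcal E_\kappa, \tag{18}$$

$$\mathcal D_\kappa=\kappa\int d_\kappa\,d\nu_\varepsilon,\qquad \mathcal E_\kappa=\kappa1_{\rho<\kappa}\,\partial_xA_\varepsilon V^\kappa .$$

*The error term.* In both models $\mathcal E_\kappa$ is bounded in $L^1_{\rm loc}$, uniformly in $\kappa$ and $\varepsilon$. Moreover, for $0\le\varphi\in C_c((0,\infty)\times\mathbb R)$,

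$$\limsup_{\varepsilon\to0}\iint\varphi\,|\mathcal E_\kappa|\le2L\kappa\int\varphi\,d\sigma. \tag{19}$$

For (VA) this follows from $|\mathcal E_\kappa|\le L\kappa A_\varepsilon|\partial_xu|$. For (DA), the first term of $\mathcal E_\kappa$ is at most $L\kappa|u_x|$ in modulus.

To treat the second term, fix $x'$ and let $x_*=\sup\{x\le x':\xi(x)<\kappa\}$. Then

$$\int\!\!\int_{x'-y}^{x'}1_{\xi(x)<\kappa}\,\rho(x+y)\,dx\,d\nu_\varepsilon(y)\le\int\delta_yM(x_*)\,d\nu_\varepsilon=\xi(x_*)\le\kappa .$$

(If there is no such $x$, the left side is zero.) Now use $|\delta_yV^\kappa|\le L\int_x^{x+y}|u_x(x')|\,dx'$ and Fubini's theorem. The range $y\le r$ contributes at most

$$L\kappa\iint|u_x(t,x')|\sup_{|x-x'|\le r}\varphi(t,x)\,dx'\,dt .$$

By (5), the range $y>r$ contributes $O(\nu_\varepsilon((r,\infty)))=o(1)$. Taking $r=1$ gives the uniform bound. Letting $\varepsilon\to0$ and then $r\to0$ gives (19).

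The fluxes in (17) and (18) are uniformly bounded. Testing these identities therefore shows that $\mathcal D_\kappa\ge0$ is also bounded in $L^1_{\rm loc}$, uniformly in $\kappa$ and $\varepsilon$.

### 4.2. The fluxes become local

For (DA), integrate the bound on $\mathcal D_\kappa$ in $\kappa$ and use (16). This verifies the hypothesis of Corollary 7 with $\Phi(\xi)=\xi$.

For (VA), the same step gives, for compact $Q$,

$$\int\!\!\iint_Q|\delta_{\varepsilon y}\rho_\varepsilon|^3\,dx\,dt\,d\nu(y)\le C_Q\,\varepsilon .$$

Along a subsequence, $\delta_{\varepsilon y}\rho_\varepsilon\to0$ in $L^1_{\rm loc}$ for $\nu$-a.e. $y$. The set of all real $y$ with this property is a measurable additive group. It has positive Lebesgue measure, because $\nu$ is not singular. By Steinhaus's theorem it is all of $\mathbb R$. Dominated convergence then gives $A_\varepsilon H(\rho_\varepsilon,u_\varepsilon)-H(\rho_\varepsilon,u_\varepsilon)\to0$ in $L^1_{\rm loc}$ for every Lipschitz $H$.

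Note that $V^\kappa\beta_\kappa-ze^+=W\beta_\kappa-\kappa e^+=q_\kappa$. So in both models

$$\partial_t\beta_\kappa(z_\varepsilon)+\partial_x\big[q_\kappa(z_\varepsilon,u_\varepsilon)+r_{\varepsilon,\kappa}\big]=-\mathcal D_\kappa+\mathcal E_\kappa, \tag{20}$$

where $r_{\varepsilon,\kappa}$ is bounded and tends to zero in $L^1_{\rm loc}$. In the same way,

$$\rho_\varepsilon v_\varepsilon-F(z_\varepsilon,u_\varepsilon)\to0\quad\text{in }\mathcal D'. \tag{21}$$

For (DA) this uses that $\rho_\varepsilon v_\varepsilon-A_\varepsilon(\rho_\varepsilon v_\varepsilon)\to0$ in $\mathcal D'$, which follows from (5).

### 4.3. Proof of Theorem 4

The scalar nonlocal solution is global and takes values in $[0,1]$; see [6]. Identity (17) holds with $\mathcal E_\kappa=0$, and its derivation needs only that $V$ is nonincreasing and Lipschitz. In place of (16) we have

$$2\operatorname{Lip}(V)\int_0^1d_\kappa\,d\kappa\ge|\delta_yV(\xi_\varepsilon)|^2 .$$

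So Corollary 7 applies with $\Phi=-V$. Both $e^+$ and $V(\xi_\varepsilon)$ are Lipschitz functions of $\Phi(\xi_\varepsilon)$, and hence (20) and (21) hold.

Since $\xi_\varepsilon(0,\cdot)\to\rho_0$ in $L^1_{\rm loc}$, every Young measure $\pi$ generated by $\xi_\varepsilon$ satisfies

$$\iint\Big\langle\pi,\ |\lambda-\kappa|\,\varphi_t+\operatorname{sgn}(\lambda-\kappa)\big(F(\lambda)-F(\kappa)\big)\varphi_x\Big\rangle+\int|\rho_0-\kappa|\,\varphi(0,x)\,dx\ge0$$

for all $\kappa\in[0,1]$ and all test functions $\varphi\ge0$. By the uniqueness theorem for measure-valued solutions [11, 17], a Young measure on $[0,1]$ with this property is the Dirac mass at the Kružkov solution. Strong convergence of the whole family follows. ∎

### 4.4. Compensated compactness for the system

We use two standard facts [9, 19].

* *Murat's lemma.* A sequence bounded in $W^{-1,\infty}$ that is the sum of a precompact sequence in $H^{-1}_{\rm loc}$ and a locally bounded sequence of measures is precompact in $H^{-1}_{\rm loc}$.
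* *The div–curl lemma.* The determinant of two bounded planar vector fields whose divergences are precompact in $H^{-1}_{\rm loc}$ passes to weak limits.

By (20), they apply to the fields $(\beta_\kappa,q_\kappa)$ with $\kappa$ rational. Fix a typical point $(t,x)$ and let $f=F(\cdot,\hat u(t,x))$. Since $u_\varepsilon$ converges strongly,

$$\iint\Big[(\beta(a)-\beta(b))(\tilde q(a)-\tilde q(b))-(\tilde\beta(a)-\tilde\beta(b))(q(a)-q(b))\Big]d\pi(a)\,d\pi(b)=0$$

whenever $\beta,\tilde\beta$ are piecewise affine with rational nodes, $q'=\beta'f'$ and $\tilde q'=\tilde\beta'f'$. Following Tartar, take $\beta(\lambda)=\lambda$ and let $\tilde\beta$ approximate $f$ in $W^{1,\infty}$. Then

$$\iint\Big[(a-b)\int_b^a(f')^2-\big(f(a)-f(b)\big)^2\Big]d\pi(a)\,d\pi(b)=0 .$$

By the equality case of the Cauchy–Schwarz inequality, $f$ is affine on the convex hull of $\operatorname{supp}\pi_{t,x}$. This has three consequences.

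First, $\langle\pi,f\rangle=F(\rho,u)$. By (21), $M_t=-F(\rho,u)$, so $(\rho,u)$ is a weak solution of (1).

Second, put $b_\kappa=\langle\pi,(\lambda-\kappa)^+\rangle$. Then $(\rho-\kappa)^+\le b_\kappa\le\rho$. Considering separately $\kappa$ below, inside and above that convex hull, we find

$$\big\langle\pi,1_{\lambda>\kappa}(f(\lambda)-f(\kappa))\big\rangle=c_\kappa(\rho,u)\,b_\kappa .$$

Pass to the limit in (20) using (19), add the mass equation, and subtract $\partial_xF(\kappa,\hat u)$. This gives

$$\mu_\kappa:=\partial_tb_\kappa+\partial_x(c_\kappa b_\kappa)\le3L\kappa\,\sigma. \tag{22}$$

In particular $\mu_\kappa$ is a Radon measure.

Third, under (N) the measure $\pi$ is a Dirac mass. Then $z_\varepsilon\to\rho$ strongly and $b_\kappa=(\rho-\kappa)^+$.

## 5. Vacuum, and the proof of Theorem 2(a), (b)

It remains to replace $\sigma$ by $|\partial_xu|$ in (22). The two can differ at a vacuum gap across which the marker jumps. There (22) alone would allow the cars behind the gap to move too slowly.

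**Lemma 8 (free road).** *Let $Y_\varepsilon<Z_\varepsilon$ be trajectories of $v_\varepsilon$ that converge uniformly on $[t_1,t_2]$ to curves $Y<Z$. Suppose that the mass $\mathfrak m_\varepsilon$ between them tends to zero, and that $u_\varepsilon\ge w-o(1)$ between them, where $w\in I$. Then*

$$Y(t_2)-Y(t_1)\ge V(0,w)(t_2-t_1).$$

*Proof.* Choose $r>0$ such that $Z_\varepsilon-Y_\varepsilon\ge2r$ for small $\varepsilon$.

*Model (DA).* Fix $\kappa\in(0,1)$ and set

$$\Psi(t)=\min_{Y_\varepsilon(t)\le x\le Z_\varepsilon(t)}\Big\{x-\frac{M_\varepsilon(t,x)-M_\varepsilon(t,Y_\varepsilon(t))}{\kappa}\Big\}.$$

Then $Y_\varepsilon-\mathfrak m_\varepsilon/\kappa\le\Psi\le Y_\varepsilon$. A minimizer $x$ satisfies $x\le Y_\varepsilon+\mathfrak m_\varepsilon/\kappa\le Z_\varepsilon-r$ for small $\varepsilon$. Hence $\delta_yM_\varepsilon(x)\le\kappa y$ for $0\le y\le r$. By (4) and (5), $\xi_\varepsilon(t,x)\le\kappa+o(1)$.

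The Lipschitz function $\Psi$ is a minimum of $C^1$ trajectories shifted by constants. So at a.e. time $\Psi'$ is the speed of a minimizer, and $\Psi'\ge V(\kappa,w)-o(1)$. Integrate, let $\varepsilon\to0$, and then let $\kappa\to0$.

*Model (VA).* Fix $k\in(v_*,V(0,w))$. Between the trajectories define $R(u_\varepsilon)\in(0,1)$ by $V(R(u_\varepsilon),u_\varepsilon)=k$. For small $\varepsilon$ this is possible by (2), and $R(u_\varepsilon)$ is bounded away from zero. Set

$$E=\big(\rho_\varepsilon/R(u_\varepsilon)-1\big)^+,\qquad G=(k-W)^+,\qquad W=V(\rho_\varepsilon,u_\varepsilon).$$

Between the trajectories we have $E+G\le C\rho_\varepsilon$. Since $\rho_\varepsilon/R(u_\varepsilon)$ solves the continuity equation there,

$$\partial_tE+\partial_x(v_\varepsilon E)=-1_{W<k}\int\delta_yW\,d\nu_\varepsilon\le\partial_xA_\varepsilon G .$$

Multiply by $(1-(x-Y_\varepsilon)/r)^+$ and integrate over $x>Y_\varepsilon(t)$ and $t\in[t_1,t_2]$. This gives

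$$\int_{t_1}^{t_2}A_\varepsilon G(t,Y_\varepsilon)\,dt\le C\mathfrak m_\varepsilon+\frac1r\int_{t_1}^{t_2}\!\!\int_{Y_\varepsilon}^{Y_\varepsilon+r}A_\varepsilon G\le C\mathfrak m_\varepsilon+C\int_r^\infty\omega_\varepsilon\to0 .$$

Since $\dot Y_\varepsilon=A_\varepsilon W\ge k-A_\varepsilon G$, the claim follows on letting $k\uparrow V(0,w)$. ∎

For $m\in(m_-,m_+)$ write $\{x:M(t,x)=m\}=[X^-(t,m),X^+(t,m)]$. Both endpoints are Lipschitz in $t$, with speeds in $[0,\bar V]$. Define the trajectories $X_\varepsilon^\pm(t,m)$ in the same way from $M_\varepsilon$. If $m_\varepsilon\to m$, every cluster point of $X^+_\varepsilon(t,m_\varepsilon)$ lies in $[X^-(t,m),X^+(t,m)]$.

**Lemma 9.** *Fix $m\in(m_-,m_+)$ and let $\mathcal T=\{t>0:X^-(t,m)<X^+(t,m)\}$. Then $\dot X^-\ge V(0,U(m))$ a.e. on $\mathcal T$. Moreover, $\mu_\kappa$ vanishes on the set*

$$\Gamma_m=\{(t,x):t>0,\ X^-(t,m)\le x<X^+(t,m)\}.$$

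*Proof.* Let $w_-=U(m)$ and $w_+=U(m+)$. By a diagonal argument, choose $m_\varepsilon^-\uparrow m$ and $m_\varepsilon^+\downarrow m$ so slowly that $Y_\varepsilon^\pm:=X_\varepsilon^+(\cdot,m_\varepsilon^\pm)\to X^\pm(\cdot,m)$ locally uniformly.

If $w_+\ge w_-$, Lemma 8 applied to $Y_\varepsilon^-<Y_\varepsilon^+$ gives the first claim.

Suppose $w_+<w_-$. Along a subsequence, $Z_\varepsilon:=X_\varepsilon^+(\cdot,m)$ converges to a curve $Z\le X^+$ with $Z(0)=X^+(0,m)$. Lemma 8 applied to $Z_\varepsilon<Y_\varepsilon^+$ shows that $\dot Z\ge V(0,w_+)$ a.e. where $Z<X^+$.

On the other hand, $\dot X^+\le V(0,w_+)$. Indeed, let $c=\sup_{(m,m+\delta)}V(0,U)$. The truncation of $M$ to $[m,m+\delta]$ is nondecreasing in the direction $(1,c)$, so $\dot X^+\le c$, and we let $\delta\to0$.

It follows that $Z=X^+$. Between $Y_\varepsilon^-$ and $Z_\varepsilon$ we have $u_\varepsilon=w_-+o(1)$, because $U_\varepsilon$ averages to the left. Lemma 8 applied to this pair gives the first claim.

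For the second claim, note that $b_\kappa=0$ in the open gap, so $\mu_\kappa$ vanishes there. It remains to treat the curve $x=X^-(t,m)$ over a compact interval $J\subset\mathcal T$. For small $\delta$ put

$$\zeta_\delta=\big(1-|x-X^-|/\delta\big)^+,\qquad S_\delta=\{t\in J,\ X^--\delta<x<X^-\}.$$

On $S_\delta$ we have $m-\delta\le M<m$. Hence $u=w_-+o(1)$ and $\dot X^--V(\rho,u)\ge\alpha\rho-o(1)$ as $\delta\to0$. Testing the mass equation with $\zeta_\delta$ gives

$$\frac1\delta\iint_{S_\delta}\rho\,\big(\dot X^--V(\rho,u)\big)\le\delta .$$

So $\delta^{-1}\iint_{S_\delta}\rho^2\to0$, and therefore $\delta^{-1}\iint_{S_\delta}\rho\to0$. Since $0\le b_\kappa\le\rho$, we get $\int\chi(t)\zeta_\delta\,d\mu_\kappa\to0$ for every $\chi\in C^1$ supported in $J$. Thus $\mu_\kappa$ vanishes on the curve. ∎

**Proof of Theorem 2(a), (b).** Since $U$ is left-continuous, $|\partial_xu(t,\cdot)|$ is the image of $|DU|$ under the injective map $X^+(t,\cdot)$. The same holds for $u_\varepsilon$, $U_\varepsilon$ and $X_\varepsilon^+$. Also, $|DU_\varepsilon|$ is at most an average of translates of $|DU|$ by distances at most $\ell_\varepsilon$. Fatou's lemma therefore gives, for $0\le\varphi\in C_c$,

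$$\int\varphi\,d\sigma\le\iint\ \max_{X^-(t,m)\le x\le X^+(t,m)}\varphi(t,x)\ d|DU|(m)\,dt .$$

Let $\Gamma$ be the union of the sets $\Gamma_m$ over the countably many atoms $m$ of $DU$. For each $t$, we have $X^-(t,m)=X^+(t,m)$ for all but countably many $m$. Letting $\varphi$ decrease to the indicator of a compact set disjoint from $\Gamma$, we find that $\sigma\le|\partial_xu|$ outside $\Gamma$.

On $\Gamma$ we have $\mu_\kappa=0$ by Lemma 9. So (22) yields (3) with $K=3L$, and the limit is a relaxed entropy solution. By Theorem 1 it does not depend on the subsequence. This proves (a), and §4.4 gives (b).

Existence follows by applying this argument to (VA) with the exponential kernel, for which Theorem 3(c) supplies solutions. ∎

## 6. Proof of Theorem 2(c)

Let $U_\varepsilon=U$ be Lipschitz. Letting $\gamma\to0$ in Lemma 5 shows that $M$ is a viscosity solution of $M_t+F(M_x,U(M))=0$. We double variables as in [8].

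Extend $V$ to $\xi>1$ by $V(1,u)-\alpha(\xi-1)$. Let $\delta=\sqrt\varepsilon$, $0<\eta\le1$, $\langle x\rangle=\sqrt{1+x^2}$, and

$$h=M_\varepsilon(t,x)-M(t',x')-\frac{|t-t'|^2+|x-x'|^2}{2\delta}-\eta\langle x'\rangle .$$

Let $B>0$ be a constant to be chosen, and suppose that $e^{-Bt}h$ has a positive supremum. The supremum is attained, since $|M_\varepsilon-M|\le\bar Vt$ and $M$ is Lipschitz. At a maximum point, $|t-t'|+|x-x'|\le C\delta$. Comparing the suprema for $\eta$ and $\eta/2$ shows that $e^{-Bt}\eta\langle x'\rangle\to0$ as $\eta\to0$.

If $t=0$ or $t'=0$, then $h\le C\delta$. Otherwise put $\kappa=(x-x')/\delta$. Maximality gives $\delta_yM_\varepsilon(t,x)\le\kappa y+y^2/(2\delta)$ and $0\le\kappa\le1+\eta$. Since $\int y^2d\nu_\varepsilon=2\varepsilon\int y\,\omega$, formula (4) yields

$$\xi_\varepsilon(t,x)\le\kappa+C\varepsilon/\delta .$$

Differentiate $e^{-Bt}h$ along the trajectory through $(t,x)$, on which $M_\varepsilon$ is constant, and use the supersolution inequality at $(t',x')$. This gives

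$$Bh+\frac{t-t'}\delta+\kappa V\big(\xi_\varepsilon,U(M_\varepsilon)\big)=0,\qquad \frac{t-t'}\delta+\kappa V\big(\kappa,U(M)\big)\ge-C\eta .$$

Subtracting, and using $|M_\varepsilon(t,x)-M(t',x')|\le h+C\delta+\eta\langle x'\rangle$, we obtain

$$Bh\le C\big(\varepsilon/\delta+\delta+h+\eta\langle x'\rangle\big),$$

with $C$ independent of $B$. Choose $B=C+1$ and let $\eta\to0$. Then $M_\varepsilon-M\le Ce^{Bt}\sqrt\varepsilon$.

For the opposite bound, replace $M_\varepsilon(t,x)-M(t',x')$ in $h$ by its negative. Now $\kappa=(x'-x)/\delta$ and $\xi_\varepsilon\ge\kappa-C\varepsilon/\delta$, and the subsolution inequality gives the same estimate for $h$. Finally, $|u_\varepsilon-u|\le\operatorname{Lip}(U)\,|M_\varepsilon-M|$. ∎

## 7. Proof of Theorem 3

Here $\varepsilon$ is fixed and we drop it from the unknowns. Let $u^0=U_\varepsilon(M_0)$, and write $D_t$ for the derivative along trajectories. Extend $V$ as in §6.

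We use the following *supremum principle*. Let $(f_a)$ be a uniformly bounded family of absolutely continuous functions of $t$, and let $S=\operatorname{ess\,sup}_af_a$. Suppose that

$$f_a'\le B(S-f_a)+B'S^2,$$

where $B,B'\ge0$, and $S\ge0$ if $B'>0$. Then $S$ is at most the solution of $y'=B'y^2$ with $y(0)=S(0)$. To see this, multiply by $e^{Bt}$, integrate, take the supremum in $a$, and compare with the corresponding integral equation for $y$.

**Local solutions of (DA).** Suppose the initial density is bounded by some $S_0$, not necessarily at most one. Consider continuous functions $\zeta:[0,\tau]\times\mathbb R\to[0,2S_0]$ with $\operatorname{Lip}_x\zeta\le2S_0a_\varepsilon$. Given $\zeta$, solve

$$\dot X(t,a)=V\big(\zeta(t,X),u^0(a)\big),\qquad X(0,a)=a .$$

For small $\tau$ we have $\frac12\le X_a\le2$. Define $M(t,X(t,a))=M_0(a)$. Then $0\le M_x\le2S_0$, and by (4) the function $\xi=A_\varepsilon M_x$ belongs to the same class as $\zeta$. For two inputs, in the supremum norm,

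$$\|\xi-\xi'\|\le2a_\varepsilon\|M-M'\|\le4a_\varepsilon S_0\|X-X'\|\le C\tau\|\zeta-\zeta'\| .$$

So there is a unique local solution, and it continues as long as $\rho$ stays bounded. By (6),

$$D_tv=|V_1|\int\rho(x+y)\,\delta_yv\,d\nu_\varepsilon .$$

The supremum principle for $-v$ gives $v\ge v_*$. By (2), this implies $\xi\le1$.

**Part (a).** Along a.e. trajectory that carries mass,

$$D_t\rho=|V_1|\,\rho\Big(\int\rho(x+y)\,d\nu_\varepsilon-a_\varepsilon\rho\Big)-V_2\,U_\varepsilon'(M)\,\rho^2. \tag{23}$$

Fix $T$. Apply the supremum principle to the trajectories that start in $[a_1,\infty)$. For large $a_1$, either $\rho_0$ is small there or $U_\varepsilon'(M_0)$ vanishes there. In both cases $\rho\le1$ on these trajectories up to time $T$.

For the other trajectories, (23) and the slope condition give

$$D_t\rho\le|V_1|\,\rho\Big(\int\rho(x+y)\,d\nu_\varepsilon-\frac{a_\varepsilon}2\rho\Big).$$

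Choose $k>0$ with $\int e^{-ky}d\nu_\varepsilon\le a_\varepsilon/8$, and put $\psi=e^{k(a_1+\bar Vt-x)}$. On these trajectories $\psi\ge1$ and $D_t\psi\ge0$. Let $S$ be the essential supremum of $\rho/\psi$ on them, over a compact interval of existence $[0,T']\subset[0,T]$. Then

$$\int\rho(x+y)\,d\nu_\varepsilon\le a_\varepsilon(1+S\psi/8).$$

So $\rho/\psi$ cannot increase while it exceeds $2+S/4$. Hence $S\le2+S/4$, which gives $\rho\le3\psi$.

If $\rho_0$ vanishes on a left half-line, this bounds $\rho$ up to time $T$, so the solution is global. In general, solve with $M_0$ replaced by $\max(M_0,M_0(a))$. The motion to the right of a trajectory does not depend on the cars behind it. By local uniqueness these solutions are consistent as $a\to-\infty$, and they define the unique global solution.

**Part (b).** Since (2) is strict, the bound $v\ge v_*$ gives $\xi\le\bar\xi$ for some $\bar\xi<1$. Let $c>0$ be the minimum of $V_2$ on $[0,\bar\xi]\times I$.

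Take trajectories $Y<Z$ with mass labels $m<m'$ such that $U_\varepsilon(m)>U_\varepsilon(m')$. From $\xi_x\ge-a_\varepsilon\rho$ we get $\xi(t,Y)-\xi(t,Z)\le a_\varepsilon(m'-m)$. Therefore

$$\frac d{dt}(Z-Y)\le\|V_1\|_\infty\,a_\varepsilon(m'-m)-c\,\big(U_\varepsilon(m)-U_\varepsilon(m')\big).$$

The right side is constant in time. Trajectories of a global solution never meet, so it must be nonnegative. This proves the necessary condition with $c^*=\|V_1\|_\infty\,\omega(0)/c$. If the condition fails, the continuation criterion above forces $\|\rho(t)\|_\infty$ to blow up.

**Part (c).** Let $\mathcal W$ be the set of measurable $W:(0,\infty)\times\mathbb R\to[v_*,\bar V]$. It is convex, and compact and metrizable in the weak-$*$ topology. Given $W\in\mathcal W$, put

$$v=A_\varepsilon W,\qquad P=\int W(t,x+y)\,d\nu_\varepsilon(y).$$

Let $X$ be the flow of $v$, and solve

$$\dot r=r\,\big(a_\varepsilon V(r,u^0(a))-P(t,X(t,a))\big),\qquad r(0,a)=\rho_0(a).$$

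Since $P\ge a_\varepsilon v_*$, condition (2) shows that the interval $\{r\in[0,1]:V(r,u^0(a))\ge v_*\}$ is invariant. So the formula $\tilde W(t,X(t,a))=V(r(t,a),u^0(a))$ defines a map $W\mapsto\tilde W$ of $\mathcal W$ into itself.

This map is continuous. Let $W_n\rightharpoonup W$. The functions $v_n$ are uniformly Lipschitz in $x$, and the $P_n$ are equicontinuous in $x$ because $\nu_\varepsilon$ has an $L^1$ density. For each $x$, both converge weakly-$*$ in $t$. Hence $X_n\to X$ locally uniformly, $\partial_aX_n\rightharpoonup\partial_aX$ locally weakly-$*$, and $r_n\to r$ pointwise. The change of variables $x=X_n(t,a)$ then gives $\tilde W_n\rightharpoonup\tilde W$.

The Schauder–Tychonoff theorem provides a fixed point. At a fixed point, (4) gives $\dot r=-r\,v_x$. So $r$ is the transported density, and we have a global solution of (VA). ∎
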